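# Gravitational quantum corrections in general supersymmetric brane worlds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the one-loop Kähler potential of $N=1$ compactifications with any number of extra dimensions, any warping and any bulk fields, assuming that they admit a standard superfield description. The result is gauge independent and depends only on the Kaluza–Klein spectrum, a multiplet of superspin $Y$ entering with weight $(-1)^{2Y}(2Y+1)$. We then study gravity-mediated soft masses. In five dimensions the brane-to-brane coefficient equals $c/(144\pi^2M^4S)$, where $M$ is the Planck mass and $S$ is an elementary integral of the warp factor. We prove that $1<c\le\zeta(3)$ for every geometry obeying the null energy condition, with equality only in flat space. The upper limit becomes $2\ln2$ with one localized kinetic term, under a mild condition on its size, and $2$ with two. All these limits are sharp. We also obtain a lower bound valid in any codimension, and a model-independent bound on the sum of radion and brane-to-brane mediation.

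## 1 Introduction

Separating the visible and hidden sectors in an extra dimension removes the contact terms that make ordinary gravity mediation flavor violating. The soft masses then come from anomaly mediation [2] and from finite gravitational loops [3]. Since anomaly mediation alone gives tachyonic sleptons, the sign and size of these loops matter. They are encoded in the one-loop correction $\Delta\Omega$ to the kinetic function of the 4D effective theory.

Gregoire, Rattazzi, Scrucca, Strumia and Trincherini [1] computed $\Delta\Omega$ for minimal supergravity on a slice of AdS$_5$ with localized kinetic terms. They found that it is a functional of the masses of the Kaluza–Klein (KK) gravitons. They left the extension to higher codimension open, and suggested that the spin-2 spectrum would again be enough. Their results also contain a curious near coincidence: the coefficients for a flat and for a strongly warped geometry are $c_{\rm f}=\zeta(3)\approx1.202$ and $c_{\rm w}\approx1.165$.

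Later work enlarged the class of models. Falkowski [4] gave an on-shell treatment and counted the contributions of bulk vector multiplets and hypermultiplets. Sakamura [5] treated 5D gauged supergravity with a generic prepotential. The flat 6D orbifold was computed in ref. [6]. In string compactifications there are explicit results on tori and scaling estimates on curved spaces [7]. In four dimensions the result is known for chiral and vector multiplets [8], and Flauger, Hellerman, Schmidt-Colinet and Sudano [9] proved that in any theory of chiral superfields it depends only on the masses.

The first aim of this paper is to give one formula for all compactifications. Under the assumptions listed in sec. 2, we find
$$
\Delta\Omega=\frac12\sum_Y(-1)^{2Y}(2Y+1)\sum_n\int\!\frac{d^4p}{(2\pi)^4}\,\frac1{p^2}\ln\big(p^2+m_{Y,n}^2\big)\,, \tag{1.1}
$$
where $m_{Y,n}$ are the masses of the multiplets of superspin $Y$. The result of ref. [1] is the term $Y=3/2$. In higher codimension the other terms can be just as large, and can even cancel it. Our derivation follows the strategy of ref. [9], which is to relate a superspace determinant to the spectrum. The new steps are the treatment of arbitrary superspin and of gauge symmetries.

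The second aim is to determine the soft masses without choosing a model for the bulk. This is needed because the fields that stabilize the radius deform the geometry away from AdS$_5$. We show that for any 5D warp factor the coefficient of the brane-to-brane operator is
$$
C_{1,1}=\frac{c}{144\pi^2M^4S}\,,\qquad S=\sum_n\frac1{m_n^2}\,. \tag{1.2}
$$
The sum runs over the massive gravitons and can be done without finding their masses. The number $c$ lies in the following ranges, none of which can be narrowed.

| Non-negative localized kinetic terms | Conditions | Range of $c$ |
|---|---|---|
| none | null energy condition | $1<c\le\zeta(3)$ |
| on one brane | null energy condition and eq. (4.11) | $1<c<2\ln2$ |
| on both branes | none | $1<c<2$ |

The numbers $c_{\rm f}$ and $c_{\rm w}$ are two values of $c$ in the first range, which explains why they are close. Energy conditions have been used before to constrain KK masses [10]. To our knowledge they have not been used to constrain this loop effect.

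Sec. 2 describes the theories we consider. Sec. 3 derives eq. (1.1) and extracts its matter dependence. Sec. 4 derives eq. (1.2) and the bounds. Sec. 5 treats displacements of the hidden brane, and sec. 6 applies the results to soft masses. The main inequality is proved in app. A. Readers interested only in soft masses can start from eqs. (3.10) and (3.11).

## 2 General supersymmetric brane worlds

We consider a two-derivative supergravity theory, possibly with branes, that has a family of $N=1$ vacua with flat 4D space. The compact space may have any dimension and any warping. We make three assumptions.

1. The theory has a local action in terms of 4D $N=1$ superfields, on which the internal coordinates are labels. The vacua are parametrized by chiral superfields. When these are constant, the quadratic action is super-Poincaré invariant and is built from $D_\alpha$, $\bar D_{\dot\alpha}$ and $\partial_\mu$.
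2. The KK expansion splits the quadratic action and its gauge transformations into blocks. Each block contains finitely many general or chiral superfields.
3. The gauge generators and a finite chain of reducibility relations are complete for every $p^2\ne0$. In particular, a gauge parameter acts trivially only if it is generated by the next stage of the chain. Gauge-invariant propagators have only simple poles at non-zero mass.

The last assumption excludes dipole ghosts, and gauge parameters that act trivially only on a massive shell. Such parameters do not occur for diffeomorphisms, local supersymmetry or form gauge symmetries, whose generators have constant rank at $p\ne0$.

Superfield formulations of this type have been constructed in five dimensions [1, 5, 11] and, at the linearized level, in eleven [12]. For a theory in which none has been constructed, its existence is a hypothesis of our result.

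### 2.1 Effective theory

The light chiral fields have Lagrangian $\int d^4\theta\,\Omega$ plus superpotential terms. The 4D Planck mass and the dimensionless Kähler potential are given by $\Omega=-3M^2$ and $K=-3\ln(-\Omega/3)$. All masses are measured with the flat 4D metric used to define $M$.

We call the matter fields $\Phi_0$ and $\Phi_1$ on the visible and hidden branes *sequestered* if they have canonical kinetic terms and couple only to the 4D conformal supergravity multiplet induced on their brane. The local compensator and warp factor are absorbed in $\Phi_i$. This is the coupling used in ref. [1]. It is not automatic beyond five dimensions [6, 13]. Eq. (1.1) does not require it, but our results on soft masses do.

### 2.2 Loop corrections

We expand the one-loop correction as
$$
\Delta\Omega=C_{0,0}+C_{1,0}\,\Phi_0^\dagger\Phi_0+C_{0,1}\,\Phi_1^\dagger\Phi_1+C_{1,1}\,\Phi_0^\dagger\Phi_0\,\Phi_1^\dagger\Phi_1+\cdots. \tag{2.1}
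$$
It is the part of the superspace effective action in which no derivative acts on a background superfield. It can therefore be computed with constant backgrounds, keeping the final $d^4\theta$ integral undone [8, 9].

Heavy fields are set to their classical values, since their one-loop shift affects the action only at two loops. The interactions that break supersymmetry are treated as a small perturbation of the effective theory.

## 3 Superspace description

Let $H$ be the kinetic operator of one block, and ignore gauge symmetries for the moment. After continuation to Euclidean momentum, with $\Box=-p^2$, its contribution is
$$
\Delta\Omega=-\frac12\int\!\frac{d^4p}{(2\pi)^4}\,\Big[{\rm tr}\ln H\;\delta^4(\theta-\theta')\Big]_{\theta=\theta'}\,. \tag{3.1}
$$
The trace runs over the indices of the superfields and is graded by their statistics. We shall reduce this expression to ordinary determinants.

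### 3.1 Superspin decomposition

At fixed $p$ with $p^2\ne0$, the spinor derivatives generate a Clifford algebra. Its irreducible module $\mathcal F$ is spanned by $|0\rangle$, $D_\alpha|0\rangle$ and $D^2|0\rangle$, where $\bar D_{\dot\alpha}|0\rangle=0$. The supercharges generate a second, independent copy $\mathcal F_Q$.

A superfield in a Lorentz representation $\mathcal S$ thus spans $\mathcal F_Q\otimes\mathcal F\otimes\mathcal S$, and supersymmetric operators act only on $\mathcal F\otimes\mathcal S$. For a chiral or antichiral superfield, $\mathcal F$ is replaced by its lowest or highest state.

For any operator $\mathcal O$ in the Clifford algebra,
$$
\big[\mathcal O\,\delta^4(\theta-\theta')\big]_{\theta=\theta'}=\frac1\Box\,{\rm str}_{\mathcal F}\,\mathcal O\,. \tag{3.2}
$$
It is enough to check this on ordered monomials. Both sides vanish if there are fewer than four spinor derivatives. For $D^2\bar D^2$ the left side is $16$. The right side is also $16$, because $D^2\bar D^2/(16\Box)$ projects on a single even state. Chiral superfields are covered by including their projector in $\mathcal O$.

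The little group $SU(2)$ of $p$ acts on $\mathcal F\otimes\mathcal S$, and its spin is the superspin $Y$. The odd states of $\mathcal F$ form a doublet, and superfields with an odd number of spinor indices anticommute. The total grading is therefore $(-1)^{2Y}$.

Since $H$ commutes with $SU(2)$, it acts as a finite matrix $H_Y$ on the multiplicity space of each superspin. Eqs. (3.1) and (3.2) give
$$
\Delta\Omega=\frac12\sum_Yb_Y\int\!\frac{d^4p}{(2\pi)^4}\,\frac1{p^2}\ln\det H_Y(p)\,,\qquad b_Y=(-1)^{2Y}(2Y+1)\,. \tag{3.3}
$$
For $Y=3/2$ this reproduces the projector trace $-4/\Box$ of ref. [1].

### 3.2 Gauge symmetries

Write $p^\mu=q\,n^\mu$ with $n$ a fixed unit vector. Represent $D_\alpha$ by creation operators, and $\bar D_{\dot\alpha}$ by $q$ times annihilation operators. By locality all matrices then have entries in $\mathbb C[q,q^{-1}]$, negative powers coming only from chiral projectors. This ring is a principal ideal domain, and its invertible elements are the monomials $aq^j$ with $a\neq0$.

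Fix $Y$. Let $E_0$ be the multiplicity space of the fields, $E_1$ that of the gauge parameters, and $E_2,\dots,E_r$ those of the reducibility parameters. The generators form a chain
$$
0\to E_r\xrightarrow{R_r}\cdots\xrightarrow{R_2}E_1\xrightarrow{R_1}E_0\,. \tag{3.4}
$$
Gauge invariance means $H_YR_1=0$ and $R_1^TH_Y=0$, where transposition includes $p\to-p$.

By assumption 3, the chain is exact at $E_1,\dots,E_r$ for all $q\ne0$. Starting from the injective map $R_r$, it follows that every $R_k$ has constant rank for $q\neq0$. The non-zero entries of its Smith normal form thus have no zeros at $q\ne0$, and are monomials.

We can consequently choose bases in which $E_k=A_k\oplus B_k$, with $R_k$ vanishing on $B_k$ and mapping $A_k$ identically onto $B_{k-1}$. The changes of basis are invertible over $\mathbb C[q,q^{-1}]$, so their determinants are monomials.

In these bases the action involves only $A_0$, with a kinetic matrix $H_Y^\perp$. Each stage of gauge transformations is a shift of the $B$ variables of the previous stage. Dividing by the gauge volume, defined stage by stage as in ref. [14], cancels all the other integrations in pairs. The complete one-loop determinant, ghosts included, is therefore $\det H_Y^\perp$ times a monomial.

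For an irreducible symmetry one can see the cancellation directly. Add a gauge-fixing term $\Gamma^TN\Gamma$. Taking a Schur complement in $A_0\oplus B_0$ gives, up to a monomial,
$$
\det\big(H_Y+\Gamma^TN\Gamma\big)=\det H_Y^\perp\,\det N\,\det(\Gamma R_1)\,\det(\Gamma R_1)^T\,. \tag{3.5}
$$
The last three factors are cancelled by the Nielsen–Kallosh and Faddeev–Popov ghosts. No dependence on $\Gamma$ or $N$ remains.

### 3.3 One-loop effective Kähler potential

A null vector of $H_Y^\perp$ at $q=\pm im$ is a solution of the field equations modulo gauge transformations. After tensoring with $\mathcal F_Q$ and with the spin $Y$ representation, it gives $4(2Y+1)$ states, that is one massive multiplet.

The inverse of $H_Y^\perp$ has only simple poles. Hence the order of each zero of $\det H_Y^\perp$ equals the number of null vectors. Since the determinant is a Laurent polynomial,
$$
\det H_Y^\perp=a\,q^j\prod_n\big(p^2+m_{Y,n}^2\big)\,. \tag{3.6}
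$$
The factor $a$ can depend on the background. However, the monomials produce only scaleless integrals in eq. (3.3), which vanish in dimensional regularization. Summing over the blocks gives eq. (1.1).

The sum has ultraviolet divergences. These are local terms of the higher-dimensional action, and must be subtracted covariantly as in ref. [1]. After minimal subtraction, a single multiplet contributes
$$
-\frac{b_Y}{32\pi^2}\,m^2\Big(\ln\frac{m^2}{\Lambda^2}-1\Big)\,. \tag{3.7}
$$
For an unwarped compactification, define $Z(s)=\sum b_Y\,m_{Y,n}^{-2s}$. If $Z(-1)=0$, the finite part is $\Delta\Omega=Z'(-1)/(32\pi^2)$.

The weight $b_Y$ equals $-2\sum(-1)^{2h}h^2$, summed over the helicities $h$ in the multiplet. An index of this type also controls the one-loop Kähler metric of heterotic strings [15].

We can check eq. (1.1) in three ways.

**Known field theories.** For $Y=0$ and $Y=1/2$, eq. (3.7) agrees with ref. [8]. One KK level of a 5D gravity multiplet, vector multiplet or hypermultiplet has total weight $-4$, $-2$ or $+2$, in agreement with ref. [4].

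**Extended supersymmetry.** A long $N=2$ multiplet contains the superspins $Y\otimes(\frac12\oplus0\oplus0)$, whose weights add to zero. For 11D supergravity on $T^7$, each momentum carries $1$, $6$, $14$ and $14$ multiplets with $Y=\frac32,1,\frac12$ and $0$. The total weight is $-4+18-28+14=0$, as maximal supersymmetry requires. The graviton tower alone would give a non-zero answer, so the spin-2 spectrum is not sufficient in general.

**A curved internal space.** Consider M-theory on the product of a Calabi–Yau threefold, with Euler number $\chi$, and a circle of length $L$. The massive Calabi–Yau modes form long multiplets and drop out. For each non-zero momentum on the circle, the massless 5D fields have total weight
$$
-4-2(h^{1,1}-1)+2(h^{2,1}+1)=-\chi\,.
$$
Thus $Z(s)=-2\chi\,(2\pi/L)^{-2s}\zeta(2s)$. We use $\zeta'(-2)=-\zeta(3)/4\pi^2$ and $M^2L^2=4\pi\mathcal V$, where $\mathcal V$ is the type IIA volume in units of $2\pi\sqrt{\alpha'}$. This gives
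$$
\Delta K=\frac{\Delta\Omega}{M^2}=\frac{\chi\,\zeta(3)}{32\pi^3\mathcal V}\,, \tag{3.8}
$$
which is the first-order term of the known result $K=-\ln(\mathcal V-\chi\zeta(3)/32\pi^3)$ [16].

### 3.4 Brane Lagrangians

For sequestered matter only one term of eq. (1.1) depends on $\Phi_i$. This was shown in ref. [1] for minimal 5D supergravity, and argued there for the leading terms in any dimension. The argument extends to all orders and to any bulk.

Up to a factor $-3$, the Lagrangian of $\Phi_i$ is that of 4D supergravity with $\Phi_i$ as the compensator. Expand it around a constant $\Phi_i$, with fluctuation $\pi_i$. The linear terms are total derivatives, so the bulk background is unchanged. The quadratic terms are those of linearized supergravity [1, 11]:
$$
\mathcal L_i=\int d^4\theta\,\Phi_i^\dagger\Phi_i\Big[\frac13V_{3/2}^m\Box V_{3/2\,m}+\frac19\Sigma_i^\dagger\Sigma_i\Big]\,,\qquad \Sigma_i=\frac{3\pi_i}{\Phi_i}+2i\xi\,. \tag{3.9}
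$$
Here $V_{3/2}$ is the superspin $3/2$ part of the graviton superfield $V_m$, and $\xi$ is the chiral part of $\partial_mV^m$.

The combination $\Sigma_i$ is gauge invariant. It can replace $\pi_i$ as an integration variable, with a momentum-independent Jacobian, and it then decouples. The only remaining effect of $\Phi_i$ is a localized kinetic term for $V_{3/2}$.

The other superfields of supergravity, and the gauge parameters, have at most one spinor index and so reach at most $Y=1$. Therefore $V_{3/2}$ mixes with nothing. Its kinetic operator is that of the transverse traceless graviton, which depends on the bulk only through the Einstein-frame geometry [17].

Let $G_{ij}(p)$ be the Green function of this operator between the branes, normalized so that $G_{ij}\to1/(M^2p^2)$ at small $p$. The matter-dependent part of eq. (3.3), as a power series in the matter fields, is
$$
\Delta\Omega_{\rm mat}=-2\int\!\frac{d^4p}{(2\pi)^4}\,\frac1{p^2}\ln\det\Big[\delta_{ij}-\frac{p^2}3\,\Phi_i^\dagger\Phi_i\,G_{ij}(p)\Big]\,. \tag{3.10}
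$$
In particular, with $t=p^2$,
$$
C_{1,0}=\frac23\int\!\frac{d^4p}{(2\pi)^4}\,G_{00}\,,\qquad C_{1,1}=\frac29\int\!\frac{d^4p}{(2\pi)^4}\,p^2G_{01}^2=\frac1{72\pi^2}\int_0^\infty\! dt\,(t\,G_{01})^2\,. \tag{3.11}
$$
The coefficient $C_{1,1}$ is finite and needs no subtraction.

## 4 Explicit computation and results

Take a 5D metric $ds^2=e^{2A(z)}(dx^2+dz^2)$ with $A$ smooth on $0\le z\le\ell$. The graviton kinetic form is
$$
\int_0^\ell\! dz\,w\,\big(t\,\psi^2+\psi'^2\big)+t\,\mu_0\,\psi(0)^2+t\,\mu_1\,\psi(\ell)^2\,,\qquad w=2M_5^3e^{3A}\,. \tag{4.1}
$$
The coefficients $\mu_i=M_i^2e^{2A}\ge0$ describe localized kinetic terms. We define them as in ref. [1]; other resolutions of a thin brane are discussed in ref. [4]. The Planck mass is $M^2=\mu_0+\mu_1+\int_0^\ell w\,dz$.

The null energy condition reads $A''\le A'^2$. Equivalently, $e^{-A}$ is convex.

### 4.1 General results

Let $u$ and $v$ solve $(w\psi')'=tw\psi$ with
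$$
u(0)=1\,,\quad wu'(0)=t\mu_0\,,\qquad v(0)=0\,,\quad wv'(0)=1\,.
$$
Their Wronskian is $w(uv'-vu')=1$. Define
$$
W=wu'(\ell)+t\mu_1u(\ell)\,,\qquad B=wv'(\ell)+t\mu_1v(\ell)\,. \tag{4.2}
$$
The Green function with source at $z=0$ is $(B/W)u-v$, so that
$$
G_{00}=\frac BW\,,\qquad G_{01}=\frac1W\,. \tag{4.3}
$$

The function $W(t)$ is entire of order $1/2$, with simple zeros at $t=0$ and $t=-m_n^2$. Integrating the equation for $u$ gives
$$
W=t\Big[\mu_0+\mu_1u(\ell)+\int_0^\ell wu\,dz\Big]\,, \tag{4.4}
$$
so $W\simeq M^2t$ at small $t$. Hadamard's theorem then yields
$$
G_{01}=\frac1{M^2t\,P(t)}\,,\qquad P(t)=\prod_n\Big(1+\frac t{m_n^2}\Big)\,. \tag{4.5}
$$
Products of this kind are familiar from passage times of one-dimensional diffusions [18]. Here it shows that $C_{1,1}$ does not depend on the KK wave functions:
$$
C_{1,1}=\frac{I}{72\pi^2M^4}\,,\qquad I=\int_0^\infty\frac{dt}{P(t)^2}\,. \tag{4.6}
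$$
This is eq. (1.2), with $c=2SI$.

To find $S=P'(0)$, let $\mathcal M(z)=\mu_0+\int_0^zw$. To first order in $t$ we have $u=1+t\int_0^z\mathcal M/w$. Inserting this in eq. (4.4) and exchanging the integrals gives
$$
S=\frac1{M^2}\int_0^\ell\! dz\,\frac{\mathcal M(z)\,\big[M^2-\mathcal M(z)\big]}{w(z)}\,. \tag{4.7}
$$

For $t>0$, eq. (4.5) implies $1+St<P(t)<e^{St}$. Integrating gives
$$
1<c<2\,, \tag{4.8}
$$
for every warp factor and all non-negative localized terms.

The lower limit is sharp even if we impose the null energy condition and set $\mu_i=0$. Take the linear dilaton profile $w\propto e^{-2kz}$, for which $m_n^2=k^2+(n\pi/\ell)^2$. As $k\ell\to\infty$ we have $S\simeq\ell/2k$, and so $\sum_n(Sm_n^2)^{-2}\le(Sm_1^2)^{-1}\to0$. It follows that $P(x/S)\to e^x$. The integrand is dominated by $(1+x)^{-2}$, and hence $c\to1$.

### 4.2 Results in the absence of localized kinetic terms

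For $\mu_0=\mu_1=0$ the null energy condition implies a much stronger inequality. We prove in app. A that
$$
P(t)\ge\frac{\sinh\sqrt{6St}}{\sqrt{6St}}\,,
$$
with equality only for constant $w$. Therefore
$$
1<c\le\frac23\int_0^\infty\!\frac{x^3\,dx}{\sinh^2x}=\zeta(3)\,. \tag{4.9}
$$
Eqs. (1.2) and (4.7) with $c=1.1$ thus give $C_{1,1}$ to about $10\%$ for every such geometry.

The two cases evaluated in closed form in ref. [1] provide checks.

- In flat space $P=\sinh(p\ell)/p\ell$, $S=\ell^2/6$ and $M^2=2\ell M_5^3$. This gives $c=\zeta(3)$ and $C_{1,1}=\zeta(3)/[6\pi^2M_5^6(2\ell)^4]$.
- In a long AdS$_5$ throat ending at $z_1$, we have $P=2I_1(pz_1)/pz_1$ and $S=z_1^2/8$, where $I_1$ is the Bessel function. This gives $c=\frac18\int_0^\infty x^3dx/I_1(x)^2=c_{\rm w}$.

Both agree with ref. [1], once $\Phi_1$ is canonically normalized. For AdS$_5$ between arbitrary positions $z_0$ and $z_1$, eq. (4.7) becomes
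$$
S=\frac{z_0^2+z_1^2}8-\frac{z_0^2z_1^2\,\ln(z_1/z_0)}{2(z_1^2-z_0^2)}\,.
$$

We can also bound $C_{1,1}$ in terms of $\ell$ or of the lightest graviton mass $m_1$. Let $g=w^{-1/2}$, which is proportional to $(e^{-A})^{3/2}$ and is therefore convex. For a massive mode $\psi_n$, the function $\sqrt w\,\psi_n'$ is a Dirichlet eigenfunction of $-\partial_z^2+g''/g$ with eigenvalue $m_n^2$.

The potential is non-negative, so $m_n\ge n\pi/\ell$. Ashbaugh and Benguria [19] proved that the Dirichlet eigenvalues of a non-negative potential on an interval satisfy $\lambda_n\le n^2\lambda_1$, so $m_n\le nm_1$. Since $I$ increases with each mass,
$$
\frac{\zeta(3)}{24\pi^2M^4\ell^2}\le C_{1,1}\le\frac{\zeta(3)\,m_1^2}{24\pi^4M^4}\,. \tag{4.10}
$$
Flat space saturates both inequalities. At fixed $M$, it minimizes the effect for a given conformal length and maximizes it for a given KK scale.

### 4.3 Results in the presence of localized kinetic terms

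Suppose that only one brane has a localized term $\mu$, and that on this brane
$$
\mu\,\partial_nw\le2w^2\,, \tag{4.11}
$$
where $\partial_n$ points into the bulk. In AdS$_5$ with curvature $k$, this always holds on the UV brane. On the IR brane it reads $kM_1^2\le\frac43M_5^3$, which is weaker than the condition $kM_1^2<M_5^3$ for the radion not to be a ghost [1].

Under eq. (4.11) and the null energy condition, app. A gives $P(t)>\cosh\sqrt{2St}$ for $t>0$. Therefore
$$
1<c<2\int_0^\infty\!\frac{x\,dx}{\cosh^2x}=2\ln2\,. \tag{4.12}
$$

The remaining upper limits are approached in flat space, where
$$
M^2P=(\mu_0+\mu_1)\cosh p\ell+\Big(\frac wp+\frac{\mu_0\mu_1p}w\Big)\sinh p\ell\,.
$$
If one coefficient tends to infinity and the other vanishes, then $P\to\cosh p\ell$ and $c\to2\ln2$. If $\mu_0=\mu_1\to\infty$, then $P(x/S)\to1+x$ and $c\to2$. The lower limit is approached in all cases by adding small enough localized terms to the linear dilaton example. This completes the proof of the table in sec. 1.

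### 4.4 Results in higher codimension

Consider now an unwarped closed internal manifold of any dimension with non-negative Ricci curvature. Place sequestered matter at two points $y_0$ and $y_1$ a distance $d$ apart. If $k_\tau$ is the heat kernel for the volume measure normalized to one, then
$$
M^2G_{01}=\int_0^\infty d\tau\,e^{-p^2\tau}\,k_\tau(y_0,y_1)\,.
$$

On such a manifold Wang's log-Harnack inequality [20] states that, for $f>0$,
$$
(e^{\tau\nabla^2}\ln f)(y)\le\ln(e^{\tau\nabla^2}f)(x)+\frac{d(x,y)^2}{4\tau}\,.
$$
We recall how a Gaussian lower bound follows. Let $k_0$, $k_1$ and $k_*$ be the kernels at time $\tau$ centered at $y_0$, $y_1$ and their midpoint. Choosing $f=k_*/k_i$ gives $\int k_*\ln(k_*/k_i)\le d^2/16\tau$. Jensen's inequality and $\int k_*\ln k_*\ge0$ then give
$$
\ln k_{2\tau}(y_0,y_1)=\ln\!\int k_0k_1\ge\int k_*\ln\frac{k_0k_1}{k_*}\ge-\frac{d^2}{8\tau}\,.
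$$

Hence $M^2p^2G_{01}\ge pd\,K_1(pd)$, where $K_1$ is the Bessel function. Using $\int_0^\infty x^3K_1^2\,dx=2/3$ in eq. (3.11), we obtain
$$
C_{1,1}\ge\frac1{54\pi^2M^4d^2}\,. \tag{4.13}
$$
We do not claim that this constant is optimal. It shows that, at fixed $M$ and $d$, no such compactification can reduce $C_{1,1}$ below its flat 5D value by more than a factor $9\zeta(3)/4\approx2.7$.

## 5 Brane displacements

It was observed in ref. [1] that a small localized kinetic term is equivalent to a displacement of the brane. We now give an exact version of this relation for any 5D warp factor.

Vary $\ell$ and $\mu_1$ with $w(z)$ and $\mu_0$ fixed. At $z=\ell$, the Wronskian gives
$$
vW-uB=-1\,,\qquad v'W-u'B=\frac{t\mu_1}w\,.
$$
Differentiating eq. (4.2) gives $\partial_\ell W=twu+t\mu_1u'$ and $\partial_{\mu_1}W=tu$, and the same for $B$ with $u$ replaced by $v$. It follows that
$$
dG_{00}=-t\,G_{01}^2\Big[dM^2-\frac{t\mu_1^2}{w(\ell)}\,d\ell\Big]\,,\qquad dM^2=w(\ell)\,d\ell+d\mu_1\,. \tag{5.1}
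$$
Integrating over momenta,
$$
dC_{1,0}=-3\,C_{1,1}\,dM^2+\frac{2\mu_1^2\,d\ell}{3w(\ell)}\int\!\frac{d^4p}{(2\pi)^4}\,p^4G_{01}^2\,. \tag{5.2}
$$
The local divergence of $C_{1,0}$ has dropped out. The equivalence between the two deformations is violated only by the last term, which is quadratic in $\mu_1$.

## 6 Applications

We now break supersymmetry, with the hidden field $X=\Phi_1$ stabilized at the origin. We work to leading order in $m_{3/2}/m_1$. The gravitational contribution $m_0^2$ to the visible scalar masses, which adds to the anomaly-mediated one, is then read off from eq. (2.1).

### 6.1 Heavy radion

Suppose that the radius is stabilized supersymmetrically, with arbitrary backreaction, and that $F_X$ is the only source of breaking. Then $m_0^2=-C_{1,1}|F_X|^2$. A vanishing cosmological constant requires $|F_X|^2=3M^2m_{3/2}^2$, so
$$
m_0^2=-\frac{c}{48\pi^2}\,\frac{m_{3/2}^2}{M^2S}\,. \tag{6.1}
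$$
The stabilizing sector enters only through $M$, the integral (4.7) and the narrow range of $c$.

The same $C_{1,1}$ multiplies the positive contribution of hidden $D$-terms found in ref. [21]. Our bounds therefore also fix the size of that contribution for any warp factor.

### 6.2 Light radion

Suppose instead that a light radion $T$ moves the hidden brane along a fixed profile $w(z)$, and that this brane has no localized Einstein term. The hidden field acts as $\mu_1=-X^\dagger X/3$, so the last term of eq. (5.2) is of order $|X|^4$ and does not contribute at $X=0$.

To the order we need, $C_{1,0}$ thus depends on $T$ and $X$ only through the field-dependent Planck mass, and $dC_{1,0}/dM^2=-3C_{1,1}$. From $K=-3\ln M^2$ we have
$$
\partial_I\partial_{\bar J}M^2=-\frac{M^2}3K_{I\bar J}+\frac{\partial_IM^2\,\partial_{\bar J}M^2}{M^2}\,,\qquad I,J\in\{T,X\}\,.
$$
The soft mass $m_0^2=-F^I\bar F^{\bar J}\partial_I\partial_{\bar J}C_{1,0}$ is then
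$$
m_0^2=-M^2C_{1,1}\,K_{I\bar J}F^I\bar F^{\bar J}+\frac{3\,|F^I\partial_IM^2|^2}{M^2}\,\frac{d\,(M^2C_{1,1})}{dM^2}\,. \tag{6.2}
$$

As the brane moves outwards, $M^2$ grows. So does $P(t)$ at every $t>0$, by eq. (A.1) below. Hence $M^2C_{1,1}=I/(72\pi^2M^2)$ decreases, and the second term of eq. (6.2) is never positive.

In the first term, a vanishing cosmological constant sets $K_{I\bar J}F^I\bar F^{\bar J}=3m_{3/2}^2$. We conclude that
$$
m_0^2\le-\frac{c}{48\pi^2}\,\frac{m_{3/2}^2}{M^2S}<-\frac1{48\pi^2}\,\frac{m_{3/2}^2}{M^2S}\,. \tag{6.3}
$$
The first inequality is saturated when $F_T=0$.

This bound needs no energy condition. It holds however the breaking is shared between $F_T$ and $F_X$, and for any non-negative localized term on the visible brane. In this class of models, no warp factor can change the sign of $m_0^2$ or produce a cancellation between radion and brane-to-brane mediation. The known ways to a positive mass, a sizable hidden kinetic term [1, 3] or hidden $D$-terms [21], lie outside these hypotheses.

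## 7 Summary and conclusions

We have extended the spectral formula of ref. [1] from minimal supergravity on AdS$_5$ to every $N=1$ compactification satisfying the assumptions of sec. 2. The result, eq. (1.1), follows from two facts. The superspace trace is an ordinary supertrace over superspins, and the gauge sector contributes only monomials in the momentum. All superspins contribute to the moduli dependence, while only the graviton multiplets contribute to the dependence on sequestered matter.

In five dimensions we have reduced the brane-to-brane effect to one elementary integral and a number $c$, whose exact range we have determined. Without localized terms, the null energy condition gives $1<c\le\zeta(3)$. We have also bounded the total soft mass from above by a negative quantity, for any warp factor, when the hidden brane has no localized Einstein term.

Two questions remain open. We do not know the optimal constant in eq. (4.13), or its extension to warped spaces of higher dimension. We have also not determined, for a general warp factor, how large a hidden kinetic term must be to make radion mediation positive; eq. (5.2) is an exact starting point for that problem.

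## A Comparison inequality

We assume the null energy condition and take at most one localized term. Since $G_{01}$ is symmetric, we may place it at $z=0$, so that $\mu_0=\mu\ge0$ and $\mu_1=0$.

Set $r=wu'/t$, which obeys $r'=wu$ and $(r'/w)'=tr/w$. Define
$$
y(z,t)=\frac r{\mathcal M}\,,\qquad h=\frac{\mathcal M}{\sqrt w}\,.
$$
By eqs. (4.2) and (4.5), $y(z,t)$ is the function $P(t)$ of the model whose second brane is at $z$. Using $\mathcal M'=w$ we find $h^2y'=u\mathcal M-r$, and so
$$
(h^2y')'=t\,h^2y\,,\qquad y(0)=1\,,\qquad h^2y'\big|_{z=0}=0\,. \tag{A.1}
$$
For $t>0$, $y$ is therefore positive and increasing in $z$. This statement does not use the energy condition.

The function $S(z)=\partial_ty|_{t=0}$ obeys $(h^2S')'=h^2$, with $S(0)=S'(0)=0$. Thus
$$
S'=\frac1{h^2}\int_0^zh^2\,,\qquad S''=1-\frac{2h'}{h^3}\int_0^zh^2\,. \tag{A.2}
$$

Writing $h=\mathcal Mg$ with $g=w^{-1/2}$, we have
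$$
h'=\frac1g+\mathcal Mg'\,,\qquad h''=\mathcal Mg''\ge0\,.
$$
So $h'$ is non-decreasing. There are two cases.

- If $\mu=0$, then $h(0)=0$ and $h^3=3\int_0^zh^2h'\le3h'\int_0^zh^2$. Eq. (A.2) gives $S''\le1/3$.
- If $\mu>0$, eq. (4.11) is the statement $h'(0)\ge0$. Then $h'\ge0$ everywhere, and $S''\le1$.

In both cases $S''\le\kappa$, with $\kappa=1/3$ or $\kappa=1$. Multiplying by $2S'\ge0$ and integrating gives
$$
S'^2\le2\kappa S\,. \tag{A.3}
$$

Now introduce
$$
f_{1/3}(x)=\frac{\sinh\sqrt{6x}}{\sqrt{6x}}\,,\qquad f_1(x)=\cosh\sqrt{2x}\,.
$$
Their power series show that $f_\kappa''>0$ for $x\ge0$ and that $2\kappa xf_\kappa''+f_\kappa'=f_\kappa$. For $\hat y(z)=f_\kappa(tS(z))$, eq. (A.3) therefore gives
$$
(h^2\hat y')'=h^2\big(tf_\kappa'+t^2S'^2f_\kappa''\big)\le t\,h^2\hat y\,. \tag{A.4}
$$
Combining this with eq. (A.1),
$$
\big[h^2(y'\hat y-y\hat y')\big]'=y\,\big[t\,h^2\hat y-(h^2\hat y')'\big]\ge0\,.
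$$
The bracket on the left vanishes at $z=0$. Hence $y/\hat y$ is non-decreasing and starts from $1$. At $z=\ell$ we obtain
$$
P(t)\ge f_\kappa(St)\,. \tag{A.5}
$$

Equality for some $t>0$ requires equality in eq. (A.3) throughout the interval, and so $S''=\kappa$. In both cases this forces $h''=0$, so $g$ is linear. Then $e^{-A}\propto g^{2/3}$ is convex only if $g$ is constant.

For $\mu=0$ this is flat space, where equality does hold. For $\mu>0$ equality would also need $h'=0$, whereas a constant $g$ gives $h'=1/g>0$. The inequality is therefore strict in that case.

## References

[1] T. Gregoire, R. Rattazzi, C. A. Scrucca, A. Strumia and E. Trincherini, hep-th/0411216.

[2] L. Randall and R. Sundrum, hep-th/9810155; G. F. Giudice, M. A. Luty, H. Murayama and R. Rattazzi, hep-ph/9810442.

[3] T. Gherghetta and A. Riotto, hep-th/0110022; R. Rattazzi, C. A. Scrucca and A. Strumia, hep-th/0305184; I. L. Buchbinder et al., hep-th/0305169.

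[4] A. Falkowski, hep-th/0502072.

[5] Y. Sakamura, arXiv:1302.7244.

[6] A. Falkowski, H. M. Lee and C. Lüdeling, hep-th/0504091.

[7] M. Berg, M. Haack and B. Körs, hep-th/0508043; X. Gao, A. Hebecker, S. Schreyer and G. Venken, arXiv:2204.06009.

[8] M. T. Grisaru, M. Roček and R. von Unge, hep-th/9605149; A. Brignole, hep-th/0001121.

[9] R. Flauger, S. Hellerman, C. Schmidt-Colinet and M. Sudano, arXiv:1205.3492.

[10] G. B. De Luca and A. Tomasiello, arXiv:2104.12773. For a recent use of the Dirichlet partner of the graviton equation, see L. Da Rold, E. Megias, M. Quiros and L. Salas, arXiv:2611.25473.

[11] W. D. Linch III, M. A. Luty and J. Phillips, hep-th/0209060.

[12] K. Becker, M. Becker, D. Butter, S. Guha, W. D. Linch III and D. Robbins, arXiv:1709.07024.

[13] A. Anisimov, M. Dine, M. Graesser and S. Thomas, hep-th/0201256.

[14] A. S. Schwarz, Commun. Math. Phys. 67 (1979) 1.

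[15] I. Antoniadis, E. Gava, K. S. Narain and T. R. Taylor, Nucl. Phys. B407 (1993) 706.

[16] P. Candelas, X. de la Ossa, P. S. Green and L. Parkes, Nucl. Phys. B359 (1991) 21. For its origin in KK loops, see R. Gopakumar and C. Vafa, hep-th/9809187.

[17] C. Csáki, J. Erlich, T. J. Hollowood and Y. Shirman, hep-th/0001033; C. Bachas and J. Estes, arXiv:1103.2800.

[18] J. T. Kent, Z. Wahrsch. Verw. Gebiete 52 (1980) 309.

[19] M. S. Ashbaugh and R. D. Benguria, Commun. Math. Phys. 124 (1989) 403.

[20] F.-Y. Wang, arXiv:0908.2888.

[21] T. Grégoire, R. Rattazzi and C. A. Scrucca, hep-ph/0505126.
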